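\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AutT}{\mathrm{Aut}_{\mathcal{T}}}

\begin{document}

\title[K\"ahler manifolds as suspensions of nacs]
{Compact K\"ahler manifolds as suspensions of normal almost contact
structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Manjar\'{\i}n's theorem that a compact
K\"ahler manifold with a holomorphic vector field without zeros is a
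suspension, and hence a complexification, of a normal almost contact
manifold. The Carrell--Lieberman theorem is not assumed: we use only
Hodge theory for 1-forms and Stokes' formula on a disc. We also give a
short proof of her K\"ahler criterion for suspensions of Levi-flat
structures, and remove its hypothesis on the first cohomology group.
\end{abstract}

\maketitle

\section{Introduction}

The suspension of a normal almost contact structure (nacs) by an
automorphism is a complex manifold with a holomorphic vector field
without zeros. It need not be K\"ahlerian, as the Hopf manifolds show.
M.~Manjar\'{\i}n proved that this construction nevertheless produces
all the compact K\"ahler manifolds that carry such a vector field $v$
\cite[Theorem 2.3.7]{Man}. Her proof starts from the theorem of
J.~Carrell and D.~Lieberman \cite{CL}, which provides a holomorphic
1-form $\chi$ with $\chi(v)=1$. She perturbs $\chi$ to make its periods
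rational, obtains a fibration over a 2-torus, and projects the torus
onto a suitable circle. The real difficulty lies in the existence of
$\chi$. In \cite{CL} it comes from the degeneration of a spectral
sequence of the Koszul complex of $v$. It can also be derived from
A.~Sommese's fixed point theorem \cite{Som}, or from the structure
theorem of A.~Fujiki and D.~Lieberman for the automorphism group
\cite{Fuj,Lie}, on which the later study of these manifolds by
J.~Amor\'os, M.~Manjar\'{\i}n and M.~Nicolau \cite{AMN} is based.

In Section 2 we prove Manjar\'{\i}n's theorem without any of these
results. If every harmonic 1-form vanished on $v$, an orbit of $v$
would carry a bounded function $U\colon\C\to\C$ with
$\partial U/\partial\bar z\geq c>0$, and Stokes' formula forbids this.
So some element of an integral basis of harmonic 1-forms does not
vanish on $v$. This element defines the suspension directly, with no
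perturbation and no intermediate torus.

The tools have well-known origins. Comparing the area of large discs in
a leaf with the length of their boundaries is the idea of Ahlfors that
underlies the foliation cycles of J.~Plante and D.~Sullivan
\cite{Pla,Sul}. The closest argument we know is that of S.~Druel,
J.~V.~Pereira, B.~Pym and F.~Touzet \cite[Lemma 3.3]{DPPT}, who show
that a contraction of a power of the K\"ahler class is non-zero by
pairing it with a directed closed positive current. In our situation
one disc suffices and no current has to be constructed. Integrating a
closed 1-form to fibre over the circle is as in D.~Tischler \cite{Tis},
and we read off the nacs and the monodromy from the flow of $v$ as in
\cite{Man}.

Section 3, which is independent of that proof, treats the opposite
question of when a suspension is K\"ahlerian. For a Levi-flat nacs with
isometric flow this is answered in \cite[Theorem 3.3.2]{Man}, assuming
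that the automorphism acts trivially on $H^1$. The proof there solves a
system of three equations by the method of A.~Blanchard \cite{Bla},
using the transverse Hodge theory of A.~El Kacimi \cite{ElK}. We write
down a K\"ahler form explicitly, using the ordinary
$\partial\db$-lemma and a cut-off function, and the assumption on $H^1$
disappears. Gluing potentials is a standard device; compare the
introduction of C.~Li's paper \cite{Li}, which extends Blanchard's
criterion to holomorphic submersions. Positivity is then obtained as in
Blanchard's work and in W.~Thurston's construction \cite{Thu}.

Manifolds are connected, and all objects are smooth.

\section{K\"ahler manifolds obtained from nacs}

\subsection{Nacs and their suspensions}

We recall the definitions, in the notation of \cite{Man}.

\begin{defn}
A \emph{nacs} on a compact manifold $M$ of dimension $2m+1$ is a pair
$(\Phi^{1,0},T)$, where $\Phi^{1,0}\subset T^{\C}M$ is an involutive
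subbundle of rank $m$ (the \emph{CR-structure}), $T$ is a real vector
field whose flow preserves $\Phi^{1,0}$, and
$$T^{\C}M=\Phi^{1,0}\oplus\overline{\Phi^{1,0}}\oplus\C T.$$
We put $\cD=TM\cap(\Phi^{1,0}\oplus\overline{\Phi^{1,0}})$ and let
$\omega$ be the 1-form with kernel $\cD$ and $\omega(T)=1$. The nacs is
\emph{Levi-flat} if $d\omega=0$. The group of diffeomorphisms preserving
$\Phi^{1,0}$ and $T$ is denoted by $\AutT(M)$.
\end{defn}

\begin{defn}
Let $f\in\AutT(M)$ and $\tau\in\C\setminus\R$. The \emph{suspension}
$M\times_f\R$ is the quotient of $M\times\R$ by
$G(x,s)=(f(x),s+1)$, with the complex structure $K_\tau$ whose vectors
of type $(1,0)$ are
\begin{equation}\label{eq:K}
\Phi^{1,0}\oplus\C\,(T-\tau\partial_s).
\end{equation}
\end{defn}

The bundle \eqref{eq:K} is $G$-invariant and complementary to its
conjugate. It is involutive because $\Phi^{1,0}$ is involutive and is
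preserved by $T$ and $\partial_s$. Thus $K_\tau$ is indeed a complex
structure, by the Newlander--Nirenberg theorem. This is the
construction called case C in \cite{Man}.

\begin{defn}
A \emph{compact complexification} of $(M,T)$ is a compact complex
manifold $X$ with a holomorphic vector field $v$ without zeros, such
that $M$ is a real submanifold of $X$ with the induced CR-structure and
$T=\RE(\lambda v)$ along $M$ for some $\lambda\in\C$.
\end{defn}

\subsection{Harmonic forms and vector fields without zeros}

We need two basic facts of Hodge theory on a compact K\"ahler manifold
(see \cite[\S3.2]{Huy}).
\begin{enumerate}[\bf (a)]
\item Every de Rham class of degree 1 has a unique harmonic
representative, which is real if the class is real. The $(1,0)$-part of
a harmonic 1-form is holomorphic and closed.
\item Every $\db$-closed $(0,1)$-form can be written $h+\db u$, with
$h$ harmonic and $u$ a complex-valued function.
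\end{enumerate}
If $\theta$ is a harmonic 1-form and $v$ a holomorphic vector field,
then by (a) the function $\theta(v)$ is holomorphic, hence constant.
Recall also that, by compactness, $v$ integrates to a holomorphic
action of $\C$. In particular the real vector fields $\RE(\lambda v)$,
$\lambda\in\C$, have commuting flows, which consist of biholomorphisms
preserving $v$.

\begin{lem}\label{lem:key}
Let $v$ be a holomorphic vector field without zeros on a compact
K\"ahler manifold $X$. There is a real harmonic 1-form $\theta$ with
group of periods $\Z$ such that the constant $\theta(v)$ is not zero.
\end{lem}

\begin{proof}
Represent a basis of $\mathrm{Hom}(H_1(X,\Z),\Z)$ by real harmonic
forms $\theta_j$. Each has group of periods $\Z$, and together they
span the harmonic 1-forms over $\C$. Suppose that $\theta_j(v)=0$ for
all $j$. Conjugating, we find that every harmonic 1-form vanishes on
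$\bar v$.

Let $\Omega$ be the K\"ahler form. The $(0,1)$-form
$\xi=-\ii\,\Omega(v,\cdot)$ is $\db$-closed, because $\db\Omega=0$ and
$v$ is holomorphic. Write $\xi=h+\db u$ as in (b). Since $h(\bar v)=0$,
$$\bar v(u)=\xi(\bar v)=|v|^2\geq c,
\qquad\text{where } c=\min_X|v|^2>0.$$
Let $\gamma\colon\C\to X$ be an orbit of $v$ and put $U=u\circ\gamma$.
Then $\partial U/\partial\bar z=|v|^2\circ\gamma\geq c$, and Stokes'
formula gives
$$2\pi R^2c\;\leq\;
2\int_{|z|\leq R}\frac{\partial U}{\partial\bar z}\,dx\,dy
\;=\;\Big|\int_{|z|=R}U\,dz\Big|\;\leq\;2\pi R\,\max_X|u|.$$
This is false for large $R$.
\end{proof}

The holomorphic form $\chi=\theta^{1,0}/\theta(v)$ satisfies
$\chi(v)=1$, so the lemma also reproves the result of Carrell and
Lieberman quoted in the introduction.

\subsection{The suspension theorem}

\begin{thm}[Manjar\'{\i}n]\label{thm:main}
Let $X$ be a compact K\"ahler manifold with a holomorphic vector field
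$v$ without zeros, and let $\tau\in\C\setminus\R$. There are a compact
manifold $M$ with a nacs $(\Phi^{1,0},T)$, an element $f\in\AutT(M)$
and a biholomorphism $(M\times_f\R,K_\tau)\to X$ sending
$T-\tau\partial_s$ to a constant multiple of $v$. Moreover $(X,v)$ is a
compact complexification of $(M,T)$.
\end{thm}

\begin{proof}
Take $\theta$ from Lemma \ref{lem:key} and multiply $v$ by a constant
so that $\theta(v)=-\tau$. Write $v=T-\tau S$ with $T$ and $S$ real,
that is,
\begin{equation}\label{eq:TS}
T=\RE\Big(\frac{\ii\bar\tau}{\IM\tau}\,v\Big),\qquad
S=\RE\Big(\frac{\ii}{\IM\tau}\,v\Big).
\end{equation}
Since $\theta$ is real, $\theta(T)=0$ and $\theta(S)=1$.

Integrating $\theta$ gives a submersion $p\colon X\to\R/\Z$, and the
flow $\psi_s$ of $S$ satisfies $p\circ\psi_s=p+s$. Put
$$M=p^{-1}(0),\qquad f=\psi_{-1}|_M,\qquad
\Psi\colon M\times\R\to X,\quad\Psi(x,s)=\psi_s(x).$$
The map $\Psi$ is onto, and it is a local diffeomorphism because $S$ is
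transverse to $M$. We have $\Psi(x,s)=\Psi(x',s')$ exactly when
$k=s'-s$ is an integer and $x'=f^k(x)$. Hence $\Psi$ induces a
diffeomorphism $M\times_f\R\to X$. The fibre $M$ is connected, since
the periods of $\theta$ fill $\Z$, that is, $p$ is surjective on
fundamental groups.

The real hypersurface $M$ has the induced CR-structure
$\Phi^{1,0}=T^{1,0}X\cap T^{\C}M$, which is the kernel of $\theta$ in
$T^{1,0}X|_M$. As $\theta(v)\neq0$,
\begin{equation}\label{eq:split}
T^{1,0}X|_M=\Phi^{1,0}\oplus\C v.
\end{equation}
The field $T$ is tangent to $M$. Its $(1,0)$-part is a non-zero
multiple of $v$, so it lies nowhere in
$\Phi^{1,0}\oplus\overline{\Phi^{1,0}}$. The flow of $T$ and the map
$\psi_{-1}$ are holomorphic and preserve $M$ and $T$. Therefore
$(\Phi^{1,0},T)$ is a nacs and $f\in\AutT(M)$. By \eqref{eq:TS},
$(X,v)$ is a compact complexification of $(M,T)$.

Finally, at $(x,s)$ the differential of $\Psi$ sends $\Phi^{1,0}$ to
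$(\psi_s)_*\Phi^{1,0}$ and $T-\tau\partial_s$ to $T-\tau S=v$. Since
$\psi_s$ is holomorphic and preserves $v$, \eqref{eq:split} shows that
the bundle \eqref{eq:K} is sent onto $T^{1,0}X$. So $\Psi$ is
holomorphic for $K_\tau$.
\end{proof}

The nacs so obtained is Levi-flat, because $\omega$ is a constant
multiple of the closed form $\IM\theta^{1,0}|_M$.

\section{A K\"ahler criterion}

\subsection{Basic K\"ahler forms}

From now on $M$ is any compact manifold with a Levi-flat nacs,
$f\in\AutT(M)$ and $\tau\in\C\setminus\R$. We write $\cF$ for the flow
of $T$. A form $\eta$ on $M$ is \emph{basic} if $i_T\eta=i_Td\eta=0$,
and its type is that of its restriction to $\cD$. A \emph{basic
K\"ahler form} is a closed real basic $(1,1)$-form which is positive on
$\cD$.

We identify basic forms with their pull-backs to $M\times\R$, which
have the same type for $K_\tau$. The form
$$\alpha=ds+\bar\tau\,\omega$$
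is closed, $G$-invariant and of type $(1,0)$. Its real kernel is $\cD$,
whose leaves are therefore complex hypersurfaces on which $s$ is
constant.

We use the usual $\partial\db$-lemma \cite[\S3.2]{Huy}: on a compact
K\"ahler manifold, a closed real $(1,1)$-form which is $d$-exact or
$\db$-exact equals $\ii\partial\db u$ for a unique real function $u$ of
mean zero.

\begin{lem}\label{lem:pot}
Let $\Phi$ be a basic K\"ahler form. If $f^*\Phi-\Phi$ is exact on $M$,
or is the $\db$ of a basic form, then
$f^*\Phi-\Phi=\ii\partial\db u$ for a real basic function $u$.
\end{lem}

\begin{proof}
The form $\Phi+\ii\alpha\wedge\bar\alpha$ is a K\"ahler form on
$M\times S^1=M\times_{\mathrm{id}}\R$. Apply the $\partial\db$-lemma to
$f^*\Phi-\Phi$ on this manifold. The flows of $T$ and $\partial_s$ are
holomorphic isometries preserving $f^*\Phi-\Phi$. By uniqueness they
preserve $u$, so $u$ is a basic function on $M$.
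\end{proof}

Consequently the equality $[f^*\Phi]=[\Phi]$ has the same meaning in
$H^2(M,\R)$, in basic de Rham cohomology and in the basic Dolbeault
group $H^{1,1}(M/\cF)$.

\subsection{Levi-flat suspensions}

The flow $\cF$ is \emph{isometric} if $T$ is a Killing field for some
Riemannian metric. It is equivalent to ask this of some nowhere zero
field tangent to $\cF$, since adding $\omega\otimes\omega$ to the
resulting transverse metric gives a $T$-invariant metric. The next
statement is \cite[Theorem 3.3.2]{Man} without the assumption that
$f^*=\mathrm{id}$ on $H^1(M,\C)$.

\begin{thm}\label{thm:crit}
Let $M$ be a compact manifold with a Levi-flat nacs whose flow is
isometric, and let $f\in\AutT(M)$. Then $X=(M\times_f\R,K_\tau)$ is
K\"ahlerian if and only if there is a basic K\"ahler form $\Phi$ with
$[f^*\Phi]=[\Phi]$ in $H^{1,1}(M/\cF)$.
\end{thm}

\begin{proof}
$\Rightarrow)$: Let $\sigma$ be the pull-back of a K\"ahler form by the
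inclusion $j\colon M\to X$, $j(x)=[x,0]$. It is closed, and its
restriction to $\cD$ is positive of type $(1,1)$. Since
$j(f(x))=[x,-1]$, the maps $j\circ f$ and $j$ are homotopic, and so
$f^*\sigma-\sigma=d\beta$ for some 1-form $\beta$. The closure of the
flow of $T$ in the isometry group is compact, preserves the nacs and
commutes with $f$. Averaging over it, we may assume that $\sigma$ and
$\beta$ are $T$-invariant.

On $T$-invariant forms, the operator $P\eta=\eta-\omega\wedge i_T\eta$
commutes with $d$ and with $f^*$, because $d\omega=0$,
$d\,i_T\eta=-i_Td\eta$, and $f$ preserves $\omega$ and $T$. Moreover
$P\eta$ is basic and agrees with $\eta$ on $\cD$. Hence $\Phi=P\sigma$
is a basic K\"ahler form and $f^*\Phi-\Phi=d(P\beta)$. We conclude by
Lemma \ref{lem:pot}.

$\Leftarrow)$: Write $f^*\Phi-\Phi=\ii\partial\db u$ as in Lemma
\ref{lem:pot}. Choose $\rho\colon\R\to[0,1]$ equal to $1$ for
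$s\leq1/3$ and to $0$ for $s\geq2/3$, and put
$$\Theta=\Phi+\ii\partial\db\big(\rho(s)\,u\big)
\qquad\text{on } M\times(-\tfrac13,\tfrac43).$$
This form equals $f^*\Phi$ for $s<1/3$ and $\Phi$ for $s>2/3$. Thus
$G^*\Theta=\Theta$ for $|s|<1/3$, and $\Theta$ descends to a closed
real $(1,1)$-form on $X$. On a leaf of $\cD$ the function $\rho$ is
constant, so $\Theta$ restricts there to the positive form
$(1-\rho)\Phi+\rho f^*\Phi$.

Fix a Hermitian metric on $X$. The unit vectors $w\in T^{1,0}X$ with
$-\ii\,\Theta(w,\bar w)\leq0$ form a compact set, on which $\alpha$
does not vanish because $\Theta$ is positive on $\cD$. Therefore
$\Theta+\ii C\,\alpha\wedge\bar\alpha$ is a K\"ahler form on $X$ for
every sufficiently large constant $C$.
\end{proof}

\end{document}
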